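\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\fh}{\mathfrak h}\newcommand{\fH}{\mathfrak H}
\newcommand{\fF}{\mathfrak F}\newcommand{\bF}{\boldsymbol F}
\newcommand{\sS}{\mathsf S}\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}\newcommand{\e}{\mathrm e}
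\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}
\newcommand{\fr}{\mathrm{fr}}\newcommand{\ttm}{\mathrm{2tm}}
\newcommand{\anc}{\mathrm{ancilla}}\newcommand{\qpsc}{\mathrm{qpsc}}
\newcommand{\ta}{\widetilde a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\assume}[2]{\begin{quote}{\bf(#1)} #2\end{quote}}

\begin{document}
\title{A Short Proof of the Entropic Fluctuation Theorems\\
for the Spin--Fermion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We give a short proof of the theorem of Benoist, Bruneau, Jak\v si\'c, Panati
and Pillet on entropic fluctuations in the spin--fermion model, under the
original hypotheses. In place of resonance theory we use one estimate: after
the reservoirs have been damped, the weak coupling limit holds in operator
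norm. The existence of the steady state and the criterion for strict convexity
are proved as well.}

\tableofcontents

\section{Introduction}

The spin--fermion model describes a finite quantum system in contact with
several ideal Fermi gases. Benoist, Bruneau, Jak\v si\'c, Panati and
Pillet~\cite{SF} proved that, at small coupling, four entropic functionals of
this model grow at the same exponential rate, and that this rate is
real-analytic. The quantum Evans--Searles and Gallavotti--Cohen theorems follow
by the G\"artner--Ellis theorem. Their proof implements the resonance scheme
of~\cite{QDS}. It is the only proof we know of, and it is the one described in
the recent review~\cite{Review}. The purpose of this note is to give a simpler
one.

The weak coupling theory of the model is due to Davies~\cite{Davies} and to
Spohn and Lebowitz~\cite{SL}. At fixed small coupling, Jak\v si\'c and
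Pillet~\cite{JP96,JP02} controlled large times by complex translation of
Liouvilleans. A second method uses polymer expansions. With it, De
Roeck~\cite{DR} treated the transient generating function, and De Roeck and
Kupiainen~\cite{DK} the approach to the steady state, both for bosonic
reservoirs with linear coupling.

We take one idea from each method. From~\cite{JP96,JP02} we take the complex
translation, which we use only as an algebraic identity for the terms of a
Dyson series. It expresses the functionals through a semigroup $\e^{tG}$ in
which reservoir excitations are damped. From~\cite{DK} we take the idea of
comparing the evolution with the Davies semigroup at a single time
$\ell\lambda^{-2}$, where $\lambda$ is the coupling constant. In~\cite{DK} this
is done for the reduced evolution, which is not a semigroup, and the expansion
serves to iterate the comparison. Our observation is that for $\e^{tG}$ the
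comparison holds in operator norm on the whole space, and has a proof of a few
lines (Lemma~\ref{lem:wcl}). By the Perron--Frobenius theorem, a multiple of
$\e^{\ell\lambda^{-2}G}$ is then close to a rank one projection when $\ell$ is
large. All later times are reached by taking powers.

Section~\ref{sec:model} contains the definitions and the theorem. The damped
semigroup is constructed in Section~\ref{sec:transfer} and studied in
Section~\ref{sec:semigroup}. In Section~\ref{sec:proof} we deduce the theorem
and compare the two proofs. No result of~\cite{SF} or~\cite{QDS} is used.

\section{The Spin--Fermion Model}\label{sec:model}

\subsection{Setting and assumptions}

We keep the notation of~\cite{SF} and the labels of its assumptions. The small
system has a Hilbert space $\cK_\sS$ with $2\le\dim\cK_\sS<\infty$, the algebra
$\cO_\sS=\mathcal B(\cK_\sS)$, the dynamics generated by
$\delta_\sS=\ii[H_\sS,\,\cdot\,]$, and the normalized trace $\omega_\sS$ as its
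state. For $1\le j\le M$, the $j$-th reservoir has the algebra
$\cO_j=\mathrm{CAR}(\fh)$, generated by the fields
$\varphi_j(f)=(a_j(f)+a_j^*(f))/\sqrt2$, and the dynamics
$\tau_j^t(\varphi_j(f))=\varphi_j(\e^{\ii th}f)$, with generator $\delta_j$.
Its state $\omega_j$ is gauge-invariant and quasi-free with density
$(\one+\e^{\beta_jh})^{-1}$, where $\beta_j>0$.

\assume{SFM5}{$\fh=L^2(\RR_+,\dd s;\fH)$ for some Hilbert space $\fH$, and $h$
is multiplication by $s$.}

Let $\cO=\cO_\sS\otimes\cO_1\otimes\cdots\otimes\cO_M$,
$\omega_\sR=\omega_1\otimes\cdots\otimes\omega_M$ and
$\omega=\omega_\sS\otimes\omega_\sR$. The free dynamics $\tau_\fr$ has the
generator $\delta_\fr=\delta_\sS+\sum_j\delta_j$. The coupled dynamics
$\tau_\lambda$, $\lambda\in\RR$, has the generator
$\delta=\delta_\fr+\ii\lambda[V,\,\cdot\,]$, where
\[
V=\sum_{j=1}^M\sum_{k=1}^{m_j}Q_{j,k}\otimes R_{j,k},\qquad
R_{j,k}=\ii^{n_{j,k}(n_{j,k}-1)/2}
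\varphi_j(f_{j,k,1})\cdots\varphi_j(f_{j,k,n_{j,k}}),
\]
$Q_{j,k}=Q_{j,k}^*\in\cO_\sS$ and $n_{j,k}\ge1$. We write
$\omega_t=\omega\circ\tau_\lambda^t$.

\assume{SFM0}{$\langle f_{j,k,m},\e^{\ii th}f_{j,k',m'}\rangle=0$ for all $j$
and $t$, whenever $(k,m)\ne(k',m')$.}

This makes the $R_{j,k}$ self-adjoint. It also means that Wick's theorem pairs
only fields with the same indices. Hence we have the \emph{pairing rule}: a
product of time translates of the $R_{j,k}$ has zero expectation in $\omega$
unless each label $(j,k)$ occurs an even number of times.

Fix complex conjugations on $\cK_\sS$ and $\fH$, and extend $f\in\fh$ to a
function $\widetilde f$ on $\RR$ by $\widetilde f(-s)=\overline{f(s)}$. Let
$H^2(r)$ be the Hardy space of $\fH$-valued functions on the strip $|\Im s|<r$.

\assume{SFM6}{For all $r,a>0$, each $\widetilde f_{j,k,m}$ lies in $H^2(r)$ and
\[
\sup_{|\theta|<r}\int_\RR\e^{a|s|}
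\|\widetilde f_{j,k,m}(s+\ii\theta)\|_\fH^2\,\dd s<\infty.
\]}

In particular $R_{j,k}$ is entire for $\tau_j$. Set
\[
C_{j,k}(z)=\omega_j\big(R_{j,k}\tau_j^z(R_{j,k})\big),\qquad
c_{j,k}(u)=\int_\RR\e^{-\ii ut}C_{j,k}(t)\,\dd t.
\]
A \emph{Bohr frequency} is a difference of two eigenvalues of $H_\sS$, zero
included.

\assume{SFM7}{(a) $c_{j,k}(u)>0$ for all $j,k$ and every Bohr frequency $u$.\\
(b) For each $j$, only multiples of $\one$ commute with all of
$H_\sS,Q_{j,1},\dots,Q_{j,m_j}$.}

The system is \emph{time-reversal invariant} (TRI) if $\cO$ has an anti-linear
involutive $*$-automorphism $\Theta$ with
$\Theta\circ\tau_\lambda^t=\tau_\lambda^{-t}\circ\Theta$ and
$\omega(\Theta(A))=\omega(A^*)$. A sufficient condition is

\assume{SFM8}{The $f_{j,k,m}$, the operator $H_\sS$ and the operators
$\ii^{n_{j,k}(n_{j,k}-1)/2}Q_{j,k}$ are real.}

Indeed, the map given by $\Theta(X)=\overline X$ on $\cO_\sS$ and
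$\Theta(a_j(f))=a_j(\overline f)$ then reverses $\tau_\fr$, fixes $V$, and
satisfies $\omega(\Theta(A))=\omega(A^*)$.

\subsection{Entropic functionals}

The modular group $\varsigma$ of $\omega$ is generated by
$-\sum_j\beta_j\delta_j$. It is the unique $C^*$-dynamics whose entire elements
satisfy the KMS condition $\omega(A\varsigma^{-\ii}(A'))=\omega(A'A)$. The
functionals are built from the Connes cocycle
$D_t(\alpha)=[D\omega_{-t}:D\omega]_\alpha$, $\alpha\in\ii\RR$. We need only
one standard fact about such cocycles (see~\cite{BR,Tak} for modular theory):
for a unitary $w\in\cO$,
\begin{equation}\label{eq:connes}
[D\omega(w^*\cdot\,w):D\omega]_{\ii\theta}=w\,\varsigma^\theta(w^*),
\qquad\theta\in\RR.
\end{equation}
Let $\Gamma_t$ be the unitary solution of
$\partial_t\Gamma_t=\ii\lambda\Gamma_t\tau_\fr^t(V)$, $\Gamma_0=\one$. Then
$\tau_\lambda^t(A)=\Gamma_t\tau_\fr^t(A)\Gamma_t^*$, so that
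$\omega_{-t}=\omega(\Gamma_t^*\cdot\,\Gamma_t)$ and
\[
D_t(\alpha)=\Gamma_t\,\varsigma^{-\ii\alpha}(\Gamma_t^*).
\]
Since $V$ is entire for $\varsigma$, the Dyson series shows that $\Gamma_t$ is
too. Thus $D_t$ extends to an entire function, and so do the following
functionals of a state $\nu$ with restriction $\nu_\sS$ to $\cO_\sS$:
\begin{gather*}
\fF^\ttm_{\nu,t}(\alpha)=(\nu_\sS\otimes\omega_\sR)(D_t(\alpha)),\qquad
\fF^\qpsc_{\nu,t}(\alpha)=\nu(D_t(\alpha)),\\
\fF^\anc_{\nu,t}(\alpha)=\nu\big(D_t(\bar\alpha/2)^*D_t(\alpha/2)\big).
\end{gather*}
They belong to two-time measurement, quantum phase space contraction and
ancilla state tomography. The first is defined in~\cite{Note,SF} as the
Ces\`aro limit in $\theta$ of $\nu(\varsigma^\theta(D_t(\alpha)))$ for
$\omega$-normal $\nu$, and by continuity for other $\nu$. For ergodic
reservoirs, hence under (SFM5), this definition gives the formula
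above~\cite[Theorems~1.6 and~1.7]{Note}.

We abbreviate $\fF_t=\fF^\ttm_{\omega,t}$. The function
$\theta\mapsto\fF_t(\ii\theta)=\omega(\Gamma_t\varsigma^\theta(\Gamma_t^*))$ is
positive definite. Being entire, $\fF_t$ is therefore the Laplace transform of
a probability measure. Using also the KMS condition, we obtain that
\begin{equation}\label{eq:convex}
\fF_t\text{ is positive and log-convex on }\RR,\qquad\fF_t(0)=\fF_t(1)=1.
\end{equation}

\subsection{Main result}

\begin{definition}[\cite{QDS,SF}]
Suppose that the steady state $\omega_+=\lim_{t\to\infty}\omega_t$ exists as a
weak$^*$ limit. The \emph{principle of regular entropic fluctuations} (PREF)
holds on an open interval $I\ni0$ if there is a differentiable function $\bF$
on $I$ such that, for $\alpha\in I$, each of
\[
\tfrac1t\log\fF^\ttm_{\omega,t}(\alpha),\quad
\tfrac1t\log\fF^\ttm_{\omega_+,t}(\alpha),\quad
\tfrac1t\log\fF^\qpsc_{\omega_+,t}(\alpha),\quad
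\tfrac1t\log\fF^\anc_{\omega_+,t}(\alpha)
\]
tends to $\bF(\alpha)$ as $t\to\infty$. Here $\log$ is the principal branch.
\end{definition}

\begin{theorem}[\cite{SF}]\label{thm:main}
Assume {\rm(SFM0)} and {\rm(SFM5)--(SFM7)}, and let $\vartheta>0$. There is
$\Lambda>0$ such that the following hold for $0<|\lambda|<\Lambda$.
\begin{enumerate}[{\rm(1)}]
\item The state $\omega_+$ exists, and its restriction to $\cO_\sS$ is faithful.
\item The PREF holds on $]-\vartheta,1+\vartheta[$, and $\bF$ is real-analytic
there. If all the $\beta_j$ are equal, then $\bF=0$. If they are not, then
$\bF$ is strictly convex.
\item If the system is TRI, for instance under {\rm(SFM8)}, then
$\bF(\alpha)=\bF(1-\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\dim\cK_\sS\ge2$ is the requirement of~\cite{SF} that the small
system be non-trivial. Without it the reservoirs would not interact with each
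other.
\end{remark}

\section{Transfer operators}\label{sec:transfer}

\subsection{One family for all the functionals}

For $x,y\in\CC$ and $A\in\cO$ put
\begin{gather*}
V(x)=\varsigma^{-\ii x}(V),\qquad\cV_{x,y}(A)=\ii\big(V(x)A-AV(y)\big),\\
\Phi_{x,y}^t(A)=\varsigma^{-\ii x}(\Gamma_t)\,\tau_\fr^t(A)\,
\varsigma^{-\ii y}(\Gamma_t^*).
\end{gather*}
Differentiation in $t$ shows that $\Phi_{x,y}$ is the group generated by
$\delta_\fr+\lambda\cV_{x,y}$. From the definitions,
\begin{equation}\label{eq:Phi}
\tau_\lambda^t=\Phi^t_{0,0},\qquad D_t(\alpha)=\Phi^t_{0,\alpha}(\one),\qquad
D_t(\bar\alpha/2)^*D_t(\alpha/2)=\Phi^t_{-\alpha/2,\alpha/2}(\one).
\end{equation}
Since $\omega$ is $\varsigma$-invariant, we also have
$\omega(\Phi^t_{x,y}(\one))=\fF_t(y-x)$.

\subsection{The glued Araki--Wyss representation}

We recall the GNS representation of $\omega$~\cite{AW,JP02}. It acts on
$\cH=\cO_\sS\otimes\cF_1\otimes\cdots\otimes\cF_M$. The first factor carries
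the inner product $\langle X,Y\rangle=\omega_\sS(X^*Y)$, and $\cO_\sS$ acts on
it by left multiplication. Each $\cF_j$ is the fermionic Fock space over
$L^2(\RR;\fH)$, with vacuum $\Omega_j$, number operator $N_j$, and creation and
annihilation operators $\ta_j^*,\ta_j$. The field $\varphi_j(f)$ acts as
$\ta_j^*(g)+\ta_j(g)$, where
\begin{equation}\label{eq:g}
g(s)=\frac{\widetilde f(s)}{\sqrt{2(1+\e^{-\beta_js})}},
\qquad\text{so that}\qquad g(-s)=\e^{-\beta_js/2}\,\overline{g(s)}.
\end{equation}
The cyclic vector is $\Omega=\one\otimes\Omega_1\otimes\cdots\otimes\Omega_M$.
We have $\tau_\fr^t(A)\Omega=\e^{\ii tL}A\Omega$, where
$L=[H_\sS,\,\cdot\,]+\sum_jL_j$ and $L_j$ is the second quantization of
multiplication by $s$.

Let $N=\sum_jN_j$, let $P$ be the orthogonal projection onto its kernel, and
let $P^\perp=\one-P$. We identify $X\in\cO_\sS$ with $X\Omega\in\Ran P$. Then
$PA\Omega=E(A)$, where $E=\mathrm{id}\otimes\omega_\sR:\cO\to\cO_\sS$.

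Left and right multiplication of $A$ by $\varsigma^{-\ii x}(\varphi_j(f))$, for
a form factor $f$, act on the vector $A\Omega$ as the bounded operators
\begin{equation}\label{eq:LR}
\ta_j^*(\e^{-x\beta_js}g)+\ta_j(\e^{\bar x\beta_js}g)
\qquad\text{and}\qquad
\big(\ta_j^*(\e^{-x\beta_js}g)-\ta_j(\e^{(\bar x-1)\beta_js}g)\big)(-1)^{N_j}.
\end{equation}
The first formula is obtained by continuation from $x\in\ii\RR$. For the
second, let $g'$ correspond to any $f'\in\fh$. The substitution $s\to-s$
and~\eqref{eq:g} give
$\langle g',\e^{-x\beta_js}g\rangle=\langle\e^{(\bar x-1)\beta_js}g,g'\rangle$.
This says that the second operator commutes with $\varphi_j(f')$. It therefore
commutes with every $A\in\cO$, and the claim follows because the two operators
agree on $\Omega$.

\subsection{Damping}

Fix $r$ with $0<2r<\min_j\pi/\beta_j$, and set $G_0=\ii L-rN$.

\begin{lemma}\label{lem:damp}
There are a dense subspace $\cA\subset\cO$, containing $\cO_\sS$ and invariant
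under $\tau_\fr^t$ and $\cV_{x,y}$, a linear map $\iota:\cA\to\cH$ equal to the
identity on $\cO_\sS$, and bounded operators $B_{x,y}$, entire in $(x,y)$, such
that on $\cA$
\begin{equation}\label{eq:inter}
\iota\,\tau_\fr^t=\e^{tG_0}\iota\quad(t\ge0),\qquad
\iota\,\cV_{x,y}=B_{x,y}\,\iota,\qquad P\iota=E.
\end{equation}
Moreover $PB_{x,y}P=0$.
\end{lemma}

\begin{proof}
For $g\in H^2(2r)$ let $g^\pm(s)=g(s\pm\ii r)$. Shifting the contour gives
$\langle g,g'\rangle=\langle g^-,g'^+\rangle$, and clearly
$(\e^{\ii ts}g)^+=\e^{-rt}\e^{\ii ts}g^+$. Let $\cD$ be the span of the vectors
obtained by applying finitely many $\ta_j^*(g)$, $g\in H^2(2r)$, to $\Ran P$.
Define $U:\cD\to\cH$ by replacing each $g$ with $g^+$. Then $U$ commutes with
$(-1)^{N_j}$ and with operators on the first factor, and on $\cD$
\[
U\ta_j^*(g)=\ta_j^*(g^+)U,\qquad U\ta_j(g)=\ta_j(g^-)U,\qquad
U\e^{\ii tL}=\e^{tG_0}U,\qquad PU=P.
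\]
Put $\cA=\{A\in\cO\mid A\Omega\in\cD\}$ and $\iota(A)=UA\Omega$.

The factor $(1+\e^{-\beta_js})^{-1/2}$ is bounded and analytic for
$|\Im s|<2r$. By (SFM6), for a form factor and $z\in\CC$ the function
$\e^{zs}g$ thus lies in $H^2(2r)$, and $(\e^{zs}g)^\pm$ is entire in $z$. Now
$\cV_{x,y}$ acts on $A\Omega$ as a polynomial in operators of the
form~\eqref{eq:LR}, with coefficients acting on the first factor. Moving $U$
through this polynomial defines $B_{x,y}$ and proves~\eqref{eq:inter}. The
pairing rule gives $E(V(x))=0$, whence $PB_{x,y}P=0$.

Finally, $\cA$ contains all polynomials, with coefficients in $\cO_\sS$, in the
fields $\varphi_j(f)$ with $\widetilde f\in H^2(2r)$. Such $f$ are dense in
$\fh$, because convolution with a centered Gaussian preserves the relation
$\widetilde f(-s)=\overline{\widetilde f(s)}$. So $\cA$ is dense.
\end{proof}

Set $G_{x,y}=G_0+\lambda B_{x,y}$. For $A\in\cA$ and $t,t'\ge0$ we have
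\begin{equation}\label{eq:repr}
E\big(\tau_\lambda^{t'}\Phi^t_{x,y}(A)\big)
=P\,\e^{t'G_{0,0}}\,\e^{tG_{x,y}}\,\iota(A).
\end{equation}
Indeed, both sides have norm convergent Dyson series in $\lambda$, and
by~\eqref{eq:inter} the integrands of these series coincide. No continuity of
$\iota$ is needed. In particular,
\begin{equation}\label{eq:Ft}
\fF_t(y-x)=\langle\Omega,\e^{tG_{x,y}}\Omega\rangle.
\end{equation}

\section{The damped semigroup: weak coupling and large times}
\label{sec:semigroup}

In this section $\varrho>0$ is fixed, $x,y\in[-\varrho,\varrho]$,
$\alpha=y-x$ and $|\lambda|<1$. We often omit the subscripts $x,y$. The
constants $C$ do not depend on $x,y,\lambda,t$.

\subsection{The weak coupling limit in norm}

On $\Ran P$ we have $G_0=\delta_\sS$, while
$\|\e^{tG_0}P^\perp\|\le\e^{-rt}$. For a Bohr frequency $u$, let $P_u$ be the
orthogonal projection of $\cH$ onto $\{X\in\cO_\sS\mid[H_\sS,X]=uX\}$. The
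reduced resolvent $S_u=(\ii u-G_0)^{-1}(\one-P_u)$ is bounded. We define an
operator on $\cO_\sS$, commuting with $\delta_\sS$, by
\[
K=\sum_uP_uBS_uBP_u.
\]
Since $(G_0-\ii u)S_u=P_u-\one$, we have for every $p\ge1$
\begin{equation}\label{eq:tele}
(G-\ii u)\sum_{n=0}^p(\lambda S_uB)^nP_u
=\lambda P_uB\sum_{n=0}^{p-1}(\lambda S_uB)^nP_u
+\lambda B(\lambda S_uB)^pP_u.
\end{equation}

\begin{lemma}\label{lem:wcl}
For all $t\ge0$,
\[
\big\|\e^{tG}-\e^{t\delta_\sS}\e^{\lambda^2tK}P\big\|
\le\e^{-rt}+C|\lambda|\e^{C\lambda^2t}.
\]
\end{lemma}

\begin{proof}
Because $PBP=0$, every $\psi\in\Dom G_0$ satisfies
\[
\Re\langle\psi,G\psi\rangle
\le-r\|P^\perp\psi\|^2+2|\lambda|\,\|B\|\,\|\psi\|\,\|P^\perp\psi\|
\le r^{-1}\lambda^2\|B\|^2\|\psi\|^2.
\]
Hence $\|\e^{tG}\|\le\e^{C\lambda^2t}$. Duhamel's formula
$\e^{tG}=\e^{tG_0}+\lambda\int_0^t\e^{(t-s)G}B\e^{sG_0}\dd s$ now gives
\[
\|\e^{tG}P^\perp\|\le\e^{-rt}+C|\lambda|\e^{C\lambda^2t}.
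\]
To treat $\e^{tG}P$, let $J=\sum_u\sum_{n=0}^2(\lambda S_uB)^nP_u=P+O(\lambda)$.
By~\eqref{eq:tele} with $p=2$, we have
$GJ-J(\delta_\sS+\lambda^2K)=O(\lambda^3)$ on $\cO_\sS$. Therefore, on
$\cO_\sS$,
\[
\e^{tG}J-J\e^{t(\delta_\sS+\lambda^2K)}
=\int_0^t\e^{(t-s)G}\,O(\lambda^3)\,\e^{s(\delta_\sS+\lambda^2K)}\,\dd s.
\]
The norm of this integral is at most $C|\lambda|^3t\,\e^{C\lambda^2t}$. It
remains to use $\lambda^2t\le\e^{\lambda^2t}$ and to replace $J$ by $P$.
\end{proof}

The use of $J$ is the method of perturbed test functions from the theory of
random evolutions~\cite{Kurtz,Pap}.

\subsection{The deformed Davies generator}

We next compute $K$, which is the generator studied in~\cite{JPW}. By (SFM0),
$C_{j,k}(z)=\prod_m\langle g_{j,k,m},\e^{\ii zs}g_{j,k,m}\rangle$. A shift of
the contour shows that this function decays exponentially on each horizontal
line. So $c_{j,k}$ is continuous, and $c_{j,k}(u)\,\dd u/2\pi$ is the spectral
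measure of $L_j$ for the vector $\xi_{j,k}=R_{j,k}\Omega_j$. Fourier inversion
and the KMS relation $C_{j,k}(t+\ii\beta_j)=C_{j,k}(-t)$ yield
\begin{equation}\label{eq:kms}
\int_\RR\e^{-\ii ut}C_{j,k}(t+\ii\beta_j\alpha)\,\dd t
=\e^{-\alpha\beta_ju}c_{j,k}(u),\qquad
c_{j,k}(-u)=\e^{-\beta_ju}c_{j,k}(u).
\end{equation}
Write $Q_{j,k,u}=P_uQ_{j,k}$, so that $Q_{j,k,u}^*=Q_{j,k,-u}$.

\begin{lemma}\label{lem:K}
The operator $K$ depends only on $\alpha$, and is given by
\begin{equation}\label{eq:K}
K_\alpha X=\sum_{j,k,u}\e^{-\alpha\beta_ju}c_{j,k}(u)\,
Q_{j,k,u}XQ_{j,k,u}^*-ZX-XZ^*,
\end{equation}
where $Z\in\cO_\sS$ satisfies $Z+Z^*=\sum_{j,k,u}c_{j,k}(u)Q_{j,k,u}Q_{j,k,u}^*$.
\end{lemma}

\begin{proof}
Let $X\in\Ran P_v$. Since $BX\in\Ran P^\perp$, we have
$S_vBX=\int_0^\infty\e^{t(G_0-\ii v)}BX\,\dd t$, and~\eqref{eq:inter} gives
$KX=P_v\int_0^\infty E(\cV\tau_\fr^t\cV\tau_\fr^{-t}X)\,\dd t$. By the pairing
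rule the integrand is a sum over $(j,k)$. With these indices suppressed and
$Q(t)=\sum_u\e^{\ii ut}Q_u$, the summand is
\[
C(t+\ii\beta\alpha)\,QXQ(t)+C(-t+\ii\beta\alpha)\,Q(t)XQ
-C(t)\,QQ(t)X-C(-t)\,XQ(t)Q.
\]
The projection $P_v$ retains the terms in which $Q_u$ is matched with $Q_{-u}$.
After integration, the first two terms add up to the first integral
in~\eqref{eq:kms} times $Q_uXQ_u^*$. The last two give $-ZX-XZ^*$ with
\[
Z=\sum_{j,k,u}\Big(\int_0^\infty\e^{-\ii ut}C_{j,k}(t)\,\dd t\Big)
Q_{j,k,u}Q_{j,k,u}^*.\qedhere
\]
\end{proof}

We will use the Perron--Frobenius theorem in the following form~\cite{KR,EHK}.
Suppose that a linear map on $\cO_\sS$ sends every non-zero $X\ge0$ to a
positive definite matrix. Then its spectral radius is an algebraically simple
eigenvalue with positive definite left and right eigenvectors, and all other
eigenvalues have smaller modulus. Its application to~\eqref{eq:K} is
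known~\cite{JPW}, and we include the short argument.

\begin{lemma}\label{lem:PF}
\begin{enumerate}[{\rm(1)}]
\item For each $j$, only multiples of $\one$ commute with all the $Q_{j,k,u}$.
\item $K_\alpha$ has a simple real eigenvalue $\mu(\alpha)$ with eigenprojection
$\Pi_\alpha=|X_\alpha\rangle\langle Y_\alpha|$, where $X_\alpha,Y_\alpha$ are
positive definite and $\delta_\sS X_\alpha=0$. Both $\mu(\alpha)$ and
$\Pi_\alpha$ are continuous in $\alpha$, and
$\e^{\ell(K_\alpha-\mu(\alpha))}\to\Pi_\alpha$ as $\ell\to\infty$, uniformly for
$\alpha$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The commutant in question is a $\delta_\sS$-invariant $*$-algebra, so it is
spanned by elements $X\ne0$ with $[H_\sS,X]=vX$. For such an element, $X^*X$
commutes with $H_\sS$ and the $Q_{j,k}$, and is scalar by (SFM7)(b). Thus $X$
is invertible and $X^{-1}H_\sS X=H_\sS+v$. Taking traces gives $v=0$, and $X$
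is scalar by (SFM7)(b).

(2) By (SFM7)(a), $K_\alpha X=\sum_\nu A_\nu XA_\nu^*-ZX-XZ^*$, where the
$A_\nu$ are positive multiples of the $Q_{j,k,u}$. For non-zero
$\phi,\psi\in\cK_\sS$, the Dyson series reads
\[
\big\langle\phi,\e^{K_\alpha}(|\psi\rangle\langle\psi|)\phi\big\rangle
=\sum_{n\ge0}\ \sum_{\nu_1,\dots,\nu_n}\ \int\limits_{s_0+\dots+s_n=1}
\big|\langle\phi,\e^{-s_0Z}A_{\nu_1}\e^{-s_1Z}\cdots
A_{\nu_n}\e^{-s_nZ}\psi\rangle\big|^2\dd s,
\]
with $s_i\ge0$. If this vanished, then by continuity of the integrands
$\langle\phi,A_{\nu_1}\cdots A_{\nu_n}\e^{-Z}\psi\rangle=0$ for all words. That
is impossible, since the words span $\cO_\sS$ by (1) and the bicommutant
theorem. So the Perron--Frobenius theorem applies to $\e^{K_\alpha}$. Its
leading eigenvector $X_\alpha$ is an eigenvector of $K_\alpha$ and of
$\delta_\sS$, because both commute with $\e^{K_\alpha}$. The first eigenvalue
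is real since $K_\alpha X_\alpha$ is self-adjoint. The second is zero since
$\tr(\delta_\sS X_\alpha)=0$. The other eigenvalues of $K_\alpha$ have real part
less than $\mu(\alpha)$, and the remaining claims follow from the continuity of
$\alpha\mapsto K_\alpha$.
\end{proof}

\subsection{Large times}

We regard $\Pi_\alpha=|X_\alpha\rangle\langle Y_\alpha|$ as an operator on $\cH$.

\begin{proposition}\label{prop:main}
There is $\Lambda>0$ such that, for $0<|\lambda|<\Lambda$ and
$x,y\in[-\varrho,\varrho]$, the limits
\[
\bF(\alpha)=\lim_{t\to\infty}\tfrac1t\log\fF_t(\alpha),\qquad
\Pi^\lambda_{x,y}=\lim_{t\to\infty}\e^{-t\bF(\alpha)}\e^{tG_{x,y}}
\]
exist, the second one in norm, and $\bF$ is real-analytic on
$]-\varrho,\varrho[$. As $\lambda\to0$, uniformly in $x,y$,
\[
\Pi^\lambda_{x,y}\to\Pi_\alpha,\qquad\lambda^{-2}\bF(\alpha)\to\mu(\alpha).
\]
\end{proposition}

\begin{proof}
Put $\ell=\sqrt{\log(1/|\lambda|)}$, $t_\lambda=\ell\lambda^{-2}$ and
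$T=\e^{-\ell\mu(\alpha)}\e^{t_\lambda G}$. The operator $\e^{t\delta_\sS}$ is
unitary and fixes $X_\alpha$. By Lemmas~\ref{lem:wcl} and~\ref{lem:PF},
\[
\|T-\Pi_\alpha\|\le\e^{C\ell}\big(\e^{-rt_\lambda}+C|\lambda|\big)
+\big\|\e^{\ell(K_\alpha-\mu(\alpha))}P-\Pi_\alpha\big\|\longrightarrow0
\]
as $\lambda\to0$, uniformly in $x,y$. The Riesz projection $\Pi$ of $T$ for the
circle $|z-1|=1/2$ therefore tends uniformly to $\Pi_\alpha$. For small
$\lambda$ it has rank one and $\langle\Omega,\Pi\Omega\rangle\ne0$. Moreover
$T\Pi=z\Pi$ with $z\to1$, and $\|T(\one-\Pi)\|\to0$.

Since $\Pi$ commutes with the semigroup and has rank one,
$\e^{tG}\Pi=\e^{t\gamma}\Pi$ for some $\gamma\in\CC$. For small $\lambda$,
\[
\|\e^{t_\lambda(G-\gamma)}(\one-\Pi)\|=|z|^{-1}\|T(\one-\Pi)\|\le\tfrac12.
\]
Taking powers, we find that $\e^{t(G-\gamma)}\to\Pi$ in norm as $t\to\infty$.
By~\eqref{eq:Ft}, $\e^{-t\gamma}\fF_t(\alpha)$ has a non-zero limit. As
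$\fF_t(\alpha)>0$, the number $\gamma$ is real, and it equals $\bF(\alpha)$.
Also $\lambda^{-2}\bF(\alpha)-\mu(\alpha)=\ell^{-1}\log z\to0$.

Finally, $\e^{t_\lambda\bF(\alpha)}$ is a simple isolated eigenvalue of
$\e^{t_\lambda G_{0,\alpha}}$, and the rest of the spectrum lies in a smaller
disk. This bounded operator is entire in $\alpha$, by its Dyson series. Hence
$\bF$ is real-analytic~\cite[Section~VII.1.3]{Kato}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Proposition~\ref{prop:main} with $\varrho=1+\vartheta$, and decrease
$\Lambda$ finitely many times. By~\eqref{eq:convex}, $\bF$ is convex and
$\bF(0)=\bF(1)=0$.

\subsection{The steady state and the PREF}

Let $\phi_+=(\Pi^\lambda_{0,0})^*\Omega$. Since $\bF(0)=0$, \eqref{eq:repr}
gives $\omega_t(A)\to\langle\phi_+,\iota(A)\rangle$ for $A\in\cA$. As $\cA$ is
dense, $\omega_+$ exists. Its restriction to $\cO_\sS$ has the density
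$P\phi_+$ with respect to $\omega_\sS$. When $\lambda\to0$, the vector $\phi_+$
tends to the positive definite matrix $\omega_\sS(X_0)Y_0$. This proves
Part~(1).

Letting $t'\to\infty$ in~\eqref{eq:repr} gives
$\omega_+(\Phi^t_{x,y}(\one))=\langle\phi_+,\e^{tG_{x,y}}\Omega\rangle$. We also
have $\fF^\ttm_{\omega_+,t}(\alpha)=\omega_+(E(D_t(\alpha)))$.
So~\eqref{eq:Phi} yields
\begin{align*}
\fF^\ttm_{\omega,t}(\alpha)&=\langle\Omega,\e^{tG_{0,\alpha}}\Omega\rangle,&
\fF^\ttm_{\omega_+,t}(\alpha)&=\langle P\phi_+,\e^{tG_{0,\alpha}}\Omega\rangle,\\
\fF^\qpsc_{\omega_+,t}(\alpha)&=\langle\phi_+,\e^{tG_{0,\alpha}}\Omega\rangle,&
\fF^\anc_{\omega_+,t}(\alpha)
&=\langle\phi_+,\e^{tG_{-\alpha/2,\alpha/2}}\Omega\rangle.
\end{align*}
As $t\to\infty$, each of these has the form
$\e^{t\bF(\alpha)}\big(\langle\phi,\Pi^\lambda_{x,y}\Omega\rangle+o(1)\big)$
with $y-x=\alpha$. As $\lambda\to0$, in each case $\phi$ tends to a positive
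definite matrix $Y$, and
\[
\langle\phi,\Pi^\lambda_{x,y}\Omega\rangle\longrightarrow
\omega_\sS(YX_\alpha)\,\omega_\sS(Y_\alpha)>0
\]
uniformly for $|\alpha|\le\varrho$. The four coefficients are thus non-zero for
small $\lambda$. This proves the PREF, with a real-analytic $\bF$.

\subsection{The fluctuation relation}

Part~(3) comes from a known finite time identity~\cite[Theorem~1.4]{Note},
which we verify directly. The KMS condition and
$\Gamma_{-t}=\tau_\fr^{-t}(\Gamma_t^*)$ give
\[
\fF_t(1-\alpha)=\omega\big(\Gamma_t^*\varsigma^{-\ii\alpha}(\Gamma_t)\big)
=\fF_{-t}(\alpha).
\]
If the system is TRI, then $\Theta\circ\varsigma^{-\theta}\circ\Theta$ satisfies
the KMS condition for $\omega$, and so equals $\varsigma^\theta$. Moreover
$\omega_t=\omega(w^*\cdot\,w)$ with $w=\Theta(\Gamma_t)$.
By~\eqref{eq:connes},
\[
\fF_{-t}(\ii\theta)
=\omega\big(\Theta(\Gamma_t\varsigma^{-\theta}(\Gamma_t^*))\big)
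=\omega\big(\varsigma^{-\theta}(\Gamma_t)\Gamma_t^*\big)=\fF_t(\ii\theta).
\]
Hence $\fF_t(1-\alpha)=\fF_t(\alpha)$ for all $\alpha$, and the same holds for
$\bF$.

\subsection{Vanishing and strict convexity}

Suppose first that all $\beta_j$ equal $\beta$. Then
\[
\lambda\,\partial_\alpha\cV_{0,\alpha}(\one)\big|_{\alpha=0}
=\beta\lambda\sum_j\delta_j(V)=\beta\,\delta(H_\sS+\lambda V),
\]
and Duhamel's formula gives
$\fF_t'(0)=\beta(\omega_t-\omega)(H_\sS+\lambda V)$. This is bounded in $t$.
Since $\log\fF_t(\alpha)\ge\alpha\fF_t'(0)$ by convexity, we get $\bF\ge0$. But
$\bF\le0$ on $[0,1]$. So $\bF$ vanishes on $[0,1]$, and everywhere by
analyticity.

Suppose now that $\beta_1\ne\beta_2$, say. It suffices to show that
$\bF(1/2)<0$ for small $\lambda\neq0$. For then $\bF$ is not affine, and a
convex analytic function that is not affine is strictly convex.

Let $X=X_{1/2}$. We compute $\Re\langle X,K_{1/2}X\rangle$ from~\eqref{eq:K},
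changing $u$ to $-u$ in the term $XZ^*$ and using~\eqref{eq:kms}. In the norm
of $\cH$, the result is
\[
\mu(\tfrac12)\|X\|^2=-\frac12\sum_{j,k,u}c_{j,k}(u)\,
\big\|Q_{j,k,u}^*X-\e^{-\beta_ju/2}XQ_{j,k,u}^*\big\|^2.
\]
If this sum vanishes, then $X\e^{\beta_jH_\sS/2}$ commutes with all the
$Q_{j,k,u}^*$. By Lemma~\ref{lem:PF}(1) it is a non-zero scalar for each $j$,
so $\e^{(\beta_1-\beta_2)H_\sS/2}$ is scalar. Unless $H_\sS$ is scalar, we
therefore have $\mu(1/2)<0$, and $\bF(1/2)<0$ by Proposition~\ref{prop:main}.
For related golden rule criteria for positive entropy production,
see~\cite{SL,AS}.

\subsection{The case of a scalar Hamiltonian}\label{ssec:scalar}

The hypotheses allow $H_\sS\in\RR\one$. In that case $\mu$ vanishes, and we
must show that $\bF(1/2)<0$ by going to fourth order. Take $(x,y)=(0,1/2)$. The
only Bohr frequency is $0$, so $P_0=P$ and
$S:=S_0=\int_0^\infty\e^{tG_0}P^\perp\dd t$. By~\eqref{eq:K},
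$K\Omega=K^*\Omega=0$. Since $\langle Y_{1/2},\Omega\rangle>0$, it follows that
$\mu(1/2)=0$ and $\Pi_{1/2}=|\Omega\rangle\langle\Omega|$.

The pairing rule and~\eqref{eq:inter} give $PB(SB)^2\Omega=0$.
So~\eqref{eq:tele} with $p=3$ becomes
\[
G\sum_{n=0}^3(\lambda SB)^n\Omega=\lambda^4B(SB)^3\Omega.
\]
Apply $\Pi=\Pi^\lambda_{0,1/2}$, use $\Pi G=\bF(1/2)\Pi$ on $\Dom G$, and let
$\lambda\to0$. We obtain
\begin{equation}\label{eq:fourth}
\lim_{\lambda\to0}\lambda^{-4}\bF(\tfrac12)=\langle\Omega,B(SB)^3\Omega\rangle
=\int_0^\infty\langle\Omega,BSB\,\e^{tG_0}BSB\Omega\rangle\,\dd t.
\end{equation}
Here we used $PBSB\Omega=K\Omega=0$, which also shows that the integrand decays
exponentially.

To find the sign we remove the damping. Let $W$ be the bounded operator with
$\ii WA\Omega=\cV_{0,1/2}(A)\Omega$. It is self-adjoint, because
$\omega(A^*A'V(\frac12))=\omega((AV(\frac12))^*A')$ by the KMS condition. We
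have $W=\sum_jW_j$, where $W_j$ acts on $\cO_\sS\otimes\cF_j$ and
\[
W_j(X\otimes\Omega_j)=\sum_k\big(Q_{j,k}X\otimes\xi_{j,k}
-XQ_{j,k}\otimes\e^{-\beta_jL_j/2}\xi_{j,k}\big).
\]
Thus $W\Omega=L\psi$, where, with vacuum factors omitted,
\[
\psi=\sum_{j,k}Q_{j,k}\otimes\eta_j(L_j)\xi_{j,k},\qquad
\eta_j(s)=\frac{1-\e^{-\beta_js/2}}s.
\]
Write both factors $S$ in the integrand of~\eqref{eq:fourth} as time integrals.
Their projections $P^\perp$ can be dropped because $PBP=0$.
By~\eqref{eq:inter} we may then replace $G_0$ by $\ii L$ and $B$ by $\ii W$. The
spectral measure of $\psi$ is absolutely continuous, so
$\int_0^{t'}\e^{\ii sL}\,\ii W\Omega\,\dd s=\e^{\ii t'L}\psi-\psi$ tends weakly
to $-\psi$ as $t'\to\pm\infty$. Using this on both sides of the inner product,
we find that the integrand equals $-\langle W\psi,\e^{\ii tL}W\psi\rangle$. The
spectral measure of $L$ for $W\psi$ therefore has a continuous density $q$, and
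the real number~\eqref{eq:fourth} equals $-\pi q(0)$.

It remains to see that $q(0)>0$. By (SFM7)(b) and $\dim\cK_\sS\ge2$, some
$Q=Q_{1,k}$ and $Q'=Q_{2,l}$ do not commute. Consider the closed span of the
vectors $X\otimes\e^{\ii tL_1}\xi_{1,k}\otimes\e^{\ii t'L_2}\xi_{2,l}$, which
reduces $L$. By the pairing rule, the component of $W\psi$ in this subspace is
$m(L_1,L_2)\,\xi_{1,k}\otimes\xi_{2,l}$, with the $\cO_\sS$-valued function
\[
m(s,s')=\eta_1(s)\big(Q'Q-\e^{-\beta_2s'/2}QQ'\big)
+\eta_2(s')\big(QQ'-\e^{-\beta_1s/2}Q'Q\big).
\]
Consequently
\[
q(v)\ge\frac1{4\pi^2}\int_\RR\|m(s,v-s)\|^2c_{1,k}(s)\,c_{2,l}(v-s)\,\dd s
\]
for almost every $v$, and then for $v=0$ by Fatou's lemma. Now
\[
m(s,-s)=\frac{1-\e^{-(\beta_1-\beta_2)s/2}}s\,[Q',Q]\ne0,
\]
and $c_{1,k},c_{2,l}$ are positive near $0$ by (SFM7)(a). So $q(0)>0$, and
Theorem~\ref{thm:main} is proved.\qed

\subsection{Comparison with the resonance proof}

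The two proofs share the glued representation, the complex translation and the
Perron--Frobenius property of $K_\alpha$. In the notation of~\cite{SF}, our
$G_{0,\alpha}$ is $\ii\mathcal L_{\lambda,1/2-\alpha}(\ii r)$. The way we use
it in~\eqref{eq:repr} resembles the pseudomode method, in which a reservoir is
exchanged for a damped one with the same correlations; see
e.g.~\cite{Cirio}. The proofs differ in four respects.
\begin{enumerate}[(1)]
\item In~\cite{SF}, large time asymptotics are obtained from meromorphic
continuation of resolvents, integral bounds on these resolvents and their
derivatives, and an inversion theorem of~\cite{QDS}. Here they are obtained by
taking powers of one bounded operator.
\item In~\cite{SF}, resonances are located through a quasi-energy operator for
each Bohr frequency, whose second order term is identified by means of abstract
weak coupling theorems. Here Lemmas~\ref{lem:wcl} and~\ref{lem:K} suffice, and
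only a simple eigenvalue is ever perturbed.
\item The steady state functionals require, in~\cite{SF}, translation
analyticity of the Connes cocycle and a second family of Liouvilleans. Here
all four functionals are read off from~\eqref{eq:repr}.
\item Part~(1), and the criterion for positive entropy production, are quoted
in~\cite{SF} from earlier papers, notably~\cite{JP02,JOP}. Here they are
proved. This includes the case of Section~\ref{ssec:scalar}, which the Fermi
golden rule does not decide.
\end{enumerate}

\end{document}
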